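# New semifields and MRD codes from Drinfeld modules: order $q^9$ and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micheli and Papikian used the Drinfeld module $\phi_T=\tau^n$ to construct semifields of order $q^9$ with nuclear parameters $(9;3,1,3;1)$, and later semifields that are two-dimensional over a nucleus. We go further in two directions. For $q=p^f\ge3$ we construct at least $q(q+1)(q-2)/(3f)$ pairwise non-isotopic semifields with parameters $(9;3,1,3;1)$, all outside the Knuth orbits of their families. We then use self-adjoint elements of the endomorphism algebra to construct new semifields of order $q^{nd}$ for every $q$ and all $n,d\ge3$, together with maximum rank distance codes of every minimum distance.

## 1. Introduction

### 1.1. Setting

Let $q=p^f$ with $p$ prime, let $k=\mathbb F_{q^n}$ with $n\ge2$, and let $\sigma$ generate $\mathrm{Gal}(k/\mathbb F_q)$. Write $N$ and $\mathrm{Tr}$ for the norm and trace of $k/\mathbb F_q$. Let
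$$R=k[\tau,\tau^{-1}],\qquad \tau a=\sigma(a)\tau,\qquad T=\tau^n .$$
When $\sigma$ is the Frobenius, $R$ is the endomorphism ring of the Drinfeld module $\phi_T=\tau^n$, with $\tau$ inverted.

Let $\mathfrak p\ne T$ be a monic irreducible polynomial of degree $d$ in $\mathbb F_q[T]$. Put $\theta=T\bmod\mathfrak p$ and $E=\mathbb F_q(\theta)$. Then
$$R_{\mathfrak p}:=R/\mathfrak pR=\bigoplus_{i\in\mathbb Z/n}(k\otimes_{\mathbb F_q} E)\tau^i\cong M_n(E);$$
see [She], [MP1].

A *code* is an additive subgroup $C\subseteq M_n(E)$. It is *maximum rank distance* (MRD) of distance $n-m+1$ if $|C|=|E|^{nm}$ and every nonzero element has rank at least $n-m+1$. For $m=1$, such a code is the spread set of a semifield of order $q^{nd}$.

Suppose $1\in C$. Inside $\mathrm{End}_{\mathbb F_p}(E^n)$, form the idealizers $I_l=\{y:yC\subseteq C\}$ and $I_r=\{y:Cy\subseteq C\}$, and the centralizer $\mathrm{Cent}(C)$. The *nuclear parameters* of $C$ are the $\mathbb F_q$-dimensions
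$$(\dim C;\ \dim I_l,\ \dim I_r,\ \dim\mathrm{Cent}(C);\ \dim (I_l\cap\mathrm{Cent}(C))).$$
For a semifield, the last four are the dimensions of the left, middle and right nuclei and of the center [MaP], [She].

### 1.2. Previous results

Let $E_0\subseteq E$ be a subfield, put $d_0=[E:E_0]$, and let $[K:E_0]=n$. Present $M_n(E)$ as above, with $(E_0,K,X)$ in place of $(\mathbb F_q,k,\tau)$. We say that a code $C$ of size $|E|^{nm}$ has *boundary type* if, for some such presentation,
$$\sum_{i=1}^{md_0-1}KX^i\ \subseteq\ C\ \subseteq\ \sum_{i=0}^{md_0}KX^i. \tag{1}$$
This class contains Albert's twisted fields, Petit's cyclic semifields, the Gabidulin codes, Sheekey's family [She], and its extensions in [TZ], [LSS] and [KSZ]. Another recent construction in these rings is [LMSV].

Micheli and Papikian went beyond degree $d$ and obtained the following.

* **[MP1, Theorem 5.5 and Propositions 5.6, 5.7].** For every $q$ there are semifields with parameters $(9;3,1,3;1)$, given by two families. For $q=2,3$, further examples were found by computer. No lower bound on the number of isotopy classes is given for general $q$.
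* **[MP2].** There are semifields with parameters $(2d;2,1,d;1)$ for every $q$ and even $d\ge4$, and with parameters $(8;4,1,2;1)$ for $q\ge3$.

These families have $m=1$, and they require $n=2$ or $(n,d)\in\{(3,3),(4,2)\}$.

### 1.3. New results

Our first theorem strengthens the main theorem of [MP1] for $q\ge 3$.

**Theorem A.** Let $n=3$ and $\sigma(x)=x^q$. Let $\mathfrak p=T^3+p_2T^2+p_1T-\nu$ be irreducible with $\nu\ne1$, and choose $\beta\in k$ with $N(\beta)=\nu$. Put
$$\mathcal N=k+k\,(\tau+\beta^{q^2}\tau^{-1})+k\,(\theta-1)^{-1}(\beta+\beta^{1+q}\tau+\tau^2)\subseteq R_{\mathfrak p}.$$

1. $\mathcal N$ defines a semifield with nuclear parameters $(9;3,1,3;1)$.
2. Two such semifields are isotopic only if their polynomials $\mathfrak p$ are conjugate under $\mathrm{Aut}(\mathbb F_q)$.
3. None lies in the Knuth orbit of a semifield of [MP1, Theorem 5.5 or Proposition 5.7].

In particular, there are at least $q(q+1)(q-2)/(3f)$ isotopy classes with parameters $(9;3,1,3;1)$ outside those orbits.

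Our second theorem removes the restrictions on $n$ and $m$.

**Theorem B.** Let $\eta\in k^\times$ satisfy $\mathfrak p(N(\eta)/\theta)\ne0$. For $1\le m<n$, let $C_m\subseteq M_n(E)$ be the image of
$$H=\Big\{a_0+\sum_{i=1}^{md-1}\big(a_i\tau^i+(\tau^{-1}\eta)^ia_i\big):a_i\in k\Big\}.$$

1. $C_m$ is an $\mathbb F_q$-linear MRD code of distance $n-m+1$.
2. If $md\ge2$, its nuclear parameters are $(nmd;1,1,d;1)$.
3. If $n\ge3$, $md\ge3$ and $2m\le n$, then neither $C_m$ nor its transpose is equivalent to a code of boundary type.

A suitable pair $(\mathfrak p,\eta)$ exists whenever $(q,d)\notin\{(2,1),(2,2)\}$.

**Corollary C.** For every $q$ and all $n,d\ge3$, there is a semifield with parameters $(nd;1,1,d;1)$ whose spread set in $M_n(E)$ is inequivalent to every code of boundary type.

More generally, if $(q,d)\notin\{(2,1),(2,2)\}$, $n\ge3$ and $d\cdot\min(m,n-m)\ge3$, there is an MRD code of distance $n-m+1$ in $M_n(E)$ inequivalent to every code of boundary type.

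For example, take $\mathfrak p=T-1$ and $N(\eta)\ne0,1$. Then Theorem B says that the maps
$$x\mapsto a_0x+\sum_{i=1}^{m-1}\Big(a_ix^{q^i}+\big(\eta^{1+q+\dots+q^{i-1}}a_ix\big)^{q^{n-i}}\Big)$$
form an MRD code in $\mathrm{End}_{\mathbb F_q}(k)$.

**Scope.** If $n\ge4$ is even and $md\ge3$ is odd, the parameters in Theorem B do not occur in [She], [TZ] or [LSS]; see Remark 9. To the best of our knowledge, they are then new in two ranges:

* for semifields, for every even $q$, starting with $(12;1,1,3;1)$;
* for MRD codes with $3\le m\le n-3$, in every characteristic.

For semifields of odd order we claim the inequivalence in Theorem B(3), but not new parameters. We do not settle whether $(n^2;n,1,n;1)$ occurs for $n>3$.

**Sources of ideas.** Self-adjoint and skew-adjoint linearized polynomials underlie the symmetric and alternating codes of [Sch] and [DG]. There the involution fixes the prime at which one reduces. The new step is to reduce at a prime that the involution *moves*. For $md=2$ this gives members of Sheekey's family. Ranks after scalar extension are used as isotopy invariants in [NZ], and the dimension of a linear span is used in [LMSV].

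## 2. Equivalence and isotopy

Codes $C$ and $\tilde C$ are *equivalent* if $\tilde C=\psi(C)v$, where $\psi$ is a ring isomorphism of the matrix rings and $v$ is invertible. By Skolem–Noether, this is the usual relation $\tilde C=PC^\rho Q$.

We use the following standard facts [Knu], [MaP], [She].

* For a semifield spread set containing $1$, the idealizers and the centralizer are fields.
* If two such spread sets have centralizer $E$, every isotopism between the semifields is given by an equivalence $u\mapsto\psi(u)v$. The map $\psi$ induces the corresponding isomorphisms of the left and right nuclei.
* The six Knuth operations permute the orders of the three nuclei as $S_3$. The two that keep the middle nucleus in place are the identity and passage to the opposite semifield.

## 3. Proof of Theorem A

Since $\nu\ne0,1$, we have $q\ge3$. Write $x'=x^q$ and $x''=x^{q^2}$, and extend these automorphisms $E$-linearly to $k\otimes E$. For $A,B,C\in k\otimes E$, the determinant in $R_{\mathfrak p}$ is
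$$\det(A+B\tau+C\tau^{-1})=N(A)+\theta N(B)+\theta^{-1}N(C)-\mathrm{Tr}(AB'C''); \tag{2}$$
see [MP1, §5.2]. Put
$$w=(\theta-1)^{-1},\qquad s=\theta+\nu/\theta,\qquad L=\mathbb F_q+\mathbb F_qw,$$
$$h=\tau+\beta''\tau^{-1},\qquad g=w(\beta+\beta\beta'\tau+\tau^2).$$
The element $u=a+bh+cg$, with $a,b,c\in k$, has
$$A=a+wc\beta,\qquad B=b+wc\beta\beta',\qquad C=b\beta''+\theta wc.$$

### 3.1. Invertibility

Since $\nu/\theta=\theta^2+p_2\theta+p_1$, we have $(\theta-1)s=\nu-p_1-(1+p_2)\theta$. As $\theta w=1+w$, this gives $s\in L$. Also $s\notin\mathbb F_q$, because $\theta$ has degree $3$. By (2),
$$\det(a+bh)=N(a)-\mathrm{Tr}(\beta'ab'b'')+sN(b)\in L. \tag{3}$$
This vanishes only if $b=0$, and then $a=0$.

**Lemma 1.** There is an $\mathbb F_q$-linear map $\lambda:E\to\mathbb F_q$ with kernel $L$ such that $\lambda(\det(a+bh+cg))=N(c)$ for all $a,b,c\in k$.

*Proof.* By (3) and homogeneity, it suffices to treat $c=1$. We compute modulo $L$, using $\theta w\in L$ and $\theta w^2\equiv w^2$:
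$$\begin{aligned}
N(A)&\equiv w^2\,\mathrm{Tr}(a\beta'\beta'')+\nu w^3,\\
\theta N(B)&\equiv\theta N(b)+\nu w^2\,\mathrm{Tr}(b\beta'')+\nu^2\theta w^3,\\
\theta^{-1}N(C)&\equiv\nu\theta^{-1}N(b)+w^2\,\mathrm{Tr}(b\beta'')+\theta^2w^3,\\
\mathrm{Tr}(AB'C'')&\equiv w^2\,\mathrm{Tr}(a\beta'\beta'')+(1+\nu)w^2\,\mathrm{Tr}(b\beta'')+3\nu\theta w^3.
\end{aligned}$$
The terms in $w^2$ cancel in (2), and $sN(b)\in L$. Hence
$$\det u\equiv w^3Q(\theta),\qquad Q=T^2+(\nu^2-3\nu)T+\nu .$$

It remains to show that $w^3Q(\theta)\notin L$. Otherwise $Q=(T-1)^2(xT+y)+z\mathfrak p$ for some $x,y,z\in\mathbb F_q$. With a dot denoting $d/dT$, this gives $Q(1)\dot{\mathfrak p}(1)-\dot Q(1)\mathfrak p(1)=0$. But $Q(1)=(\nu-1)^2$ and $\dot Q(1)=(\nu-1)(\nu-2)$, so
$$Q(1)\dot{\mathfrak p}(1)-\dot Q(1)\mathfrak p(1)=(\nu-1)(\nu^2+p_2\nu+p_1-1)=(\nu-1)\,\mathfrak p(\nu)/\nu.$$
This is nonzero, since $\nu\neq1$ and $\mathfrak p$ has no root in $\mathbb F_q$. ∎

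By Lemma 1 and (3), $a+bh+cg$ is invertible whenever $(a,b,c)\ne0$. So $\mathcal N$ is the spread set of a semifield of order $q^9$.

### 3.2. A canonical flag

Let $V\subseteq R_{\mathfrak p}$ be a left $k$-subspace. Call a $k$-hyperplane of $V$ *special* if it is the kernel of a $k$-linear form $\ell$ such that $\mu\circ\det=N\circ\ell$ on $V$, for some $\mathbb F_q$-linear $\mu:E\to\mathbb F_q$. An equivalence $u\mapsto\psi(u)v$ with $\psi(k)=k$ sends special hyperplanes to special hyperplanes.

**Lemma 2.** The only special hyperplane of $\mathcal N$ is $\mathcal N_2=k+kh$. The only special hyperplane of $\mathcal N_2$ is $k$.

*Proof.* These hyperplanes are special by Lemma 1 and (3). Since $q\ge3$, cubic forms over $\mathbb F_q$ that agree as functions are equal. We may therefore compare coefficients, treating $a,a',a'',b,\dots,c''$ as independent variables.

Suppose $\mu(\det(a+bh))=N(xa+yb)$. By (3), the coefficient of $aa'b''$ gives $xy=0$. The coefficient of $ab'b''$ then gives $\mu(1)=0$, and that of $aa'a''$ gives $x=0$. This proves the second assertion.

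Now suppose $\mu(\det(a+bh+cg))=N(xa+yb+zc)$. Setting $c=0$ gives $\mu(1)=0$ and $x=0$, as before. The only terms of (2) of degree two in $a$ are $w\,\mathrm{Tr}(\beta ca'a'')$. Hence $\mu(w)=0$, and $\mu$ is a multiple of $\lambda$. ∎

### 3.3. The nuclei

The field $I_l$ contains $k$ and lies in $\mathcal N$. The field $\mathrm{Cent}(\mathcal N)$ contains $E$ and commutes with $k$. So both lie in the centralizer of $k$ in $R_{\mathfrak p}$, which is $k\otimes E\cong E^3$. Subfields of this ring have at most $q^3$ elements. Thus $I_l=k$, $\mathrm{Cent}(\mathcal N)=E$, and the center is $k\cap E=\mathbb F_q$. (This is the argument of [MP1, Lemma 5.2].)

Let $0\ne x\in I_r$. By Lemma 2, right multiplication by $x$ preserves $\mathcal N_2$ and $k$. So $x\in k$ and $hx=x'\tau+x''\beta''\tau^{-1}\in k+kh$. This forces $x'=x''$, that is, $x\in\mathbb F_q$. Part (1) follows.

### 3.4. Isotopy

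Let $u\mapsto\psi(u)v$ map $\mathcal N$ onto another code $\tilde{\mathcal N}$ of the family, whose data we mark with tildes. Then $\psi(k)=k$, since $k$ is the left idealizer of both codes. Lemma 2 gives $v\in k^\times$ and $\psi(h)v\in k+k\tilde h$.

The restriction $\psi|_k$ commutes with $\sigma$. So $\psi$ respects the summands
$$(k\otimes E)\tau^i=\{u:ua=\sigma^i(a)u\text{ for all }a\in k\}.$$
Hence, for some $b\in k^\times$,
$$\psi(\tau)v=b\tau,\qquad\psi(\beta''\tau^{-1})v=b\tilde\beta''\tau^{-1}.$$
Take determinants and put $t=N(b/v)$. We obtain
$$\psi(\theta)=t\tilde\theta,\qquad\psi(\nu/\theta)=t\tilde\nu/\tilde\theta .$$
The product of these equations is $\psi(\nu)=t^2\tilde\nu$. The norm of the first to $\mathbb F_q$ is $\psi(\nu)=t^3\tilde\nu$. Therefore $t=1$ and
$$\psi(\theta)=\tilde\theta. \tag{4}$$
This proves part (2).

At most $q^2+q$ of the $q^3-q$ elements of $\mathbb F_{q^3}\setminus\mathbb F_q$ have norm $1$. So there are at least $q(q+1)(q-2)/3$ admissible polynomials $\mathfrak p$. Each $\mathrm{Aut}(\mathbb F_q)$-orbit has size at most $f$, which gives the stated count.

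### 3.5. Comparison with [MP1]

Angle brackets denote $\mathbb F_q$-spans. The first family of [MP1] is
$$k(\tau+\gamma)(\tau^4+\kappa)+k\tau^2+k\tau^3,\qquad\gamma,\kappa\in\mathbb F_q^\times,\quad \gamma\kappa^2=-\mathfrak p(0).$$
By the computation in the proof of [MP1, Theorem 5.5], modulo $\langle\theta^2,\theta^3\rangle$ we have
$$\det\big((\tau+\gamma)(\tau^4+\kappa)+a\tau^2+b\tau^3\big)\equiv c_0+(\mathrm{Tr}\,a-\gamma\,\mathrm{Tr}\,b)(\theta^4-\gamma\kappa^2\theta)\equiv c_0,$$
where $c_0$ is independent of $a$ and $b$. Also $\det(a\tau^2+b\tau^3)=\theta^2N(a)+\theta^3N(b)$. The class of $c_0$ is nonzero. Otherwise singularity would be given by two cubic forms in nine variables, and the Chevalley–Warning theorem would produce a nonzero singular element. So $k\tau^2+k\tau^3$ is special, and it has two special hyperplanes of its own, $k\tau^2$ and $k\tau^3$.

The second family is $k+k(\tau-\tau^2)+k(\tau^3-\tau^4)$, with $p_2=-1$. By the proof of [MP1, Proposition 5.7], modulo $\langle\theta,\theta^2\rangle$,
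$$\det\big(a+b(\tau-\tau^2)+c(\tau^3-\tau^4)\big)\equiv N(a)+N(c)(\theta^3-\theta^4)\equiv N(a).$$
So $(k+k\tau^2)(\tau-\tau^2)$ is special. On it the determinant is a constant multiple of $N(b)+\theta^2N(c)$, so it too has two special hyperplanes.

Both families have left idealizer $k$. By Lemma 2, $\mathcal N$ is equivalent to no member of either.

Finally, conjugation by $\tau$ preserves each code in these two families. It is trivial on the right nucleus $E$ and nontrivial on the left nucleus $k$. So each opposite semifield has an autotopism that is trivial on the left nucleus and nontrivial on the right. By (4), $\mathcal N$ has no such autotopism. The other four Knuth images have a middle nucleus of order $q^3$. This proves part (3). ∎

## 4. The MRD property

From now on, $\nu=N(\eta)$ and $D=md-1$. The rules
$$a^*=a\quad(a\in k),\qquad\tau^*=\tau^{-1}\eta$$
define an anti-automorphism of $R$, because $a\tau^*=\tau^*\sigma(a)$. It is an involution, since $\tau^{**}=\eta(\tau^*)^{-1}=\tau$. It satisfies $T^*=\nu/T$ and fixes every element of $H$.

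*Proof of Theorem B(1).* Let $\mathfrak p^*$ be the minimal polynomial of $\nu/\theta$. By hypothesis $\mathfrak p^*\ne\mathfrak p$. The involution induces an anti-isomorphism $R_{\mathfrak p}\to R_{\mathfrak p^*}$.

Let $0\ne u\in H$ have rank $n-c$ in $R_{\mathfrak p}$. Both $R_{\mathfrak p}u$ and $uR_{\mathfrak p}$ have index $q^{ndc}$ in $R_{\mathfrak p}$. Since $u^*=u$, the left ideal $R_{\mathfrak p^*}u=(uR_{\mathfrak p})^*$ has the same index in $R_{\mathfrak p^*}$. By the Chinese remainder theorem, $R\to R_{\mathfrak p}\times R_{\mathfrak p^*}$ is onto. Hence
$$|R/Ru|\ge q^{2ndc}.$$

On the other hand, the extreme exponents of $u$ are $\pm t$ for some $t\le D$. Division by $u$ shows that $R/Ru$ is spanned over $k$ by the $\tau^i$ with $0\le i<2t$. So $|R/Ru|\le q^{2nD}$.

Thus $dc\le md-1$, that is, $c\le m-1$. In particular $H\to R_{\mathfrak p}$ is injective, and $|C_m|=q^{nmd}$. ∎

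*Existence of $(\mathfrak p,\eta)$.* Let $\theta$ generate $\mathbb F_{q^d}^\times$, and take $\eta=1$. If $\theta^{-1}$ is conjugate to $\theta$, then $q^d-1$ divides $q^i+1$ for some $0\le i<d$. This forces $(q,d)\in\{(2,1),(2,2),(3,1)\}$. For $(q,d)=(3,1)$, take $\theta=1$ and $N(\eta)=-1$.

## 5. The nuclear parameters

### 5.1. Extension of scalars

Let $\Omega$ be an algebraic closure of $\mathbb F_q$. In this section, tensor products are over $\mathbb F_q$. Number the primitive idempotents $e_i$ of $k\otimes\Omega$ by $i\in\mathbb Z/n$ so that $e_i\tau=\tau e_{i+1}$.

Choose $\xi\in k\otimes\Omega$ with $\xi^2\eta=1$, and put $z=\xi\tau$. Then $z^*=z^{-1}$, and $Z:=z^n$ equals $\omega T$ for some $\omega\in\Omega$ with $\omega^2\nu=1$. Let $\theta_1,\dots,\theta_d$ be the roots of $\mathfrak p$, and put $\zeta_j=\omega\theta_j$. The hypothesis of Theorem B says that
$$\text{the $2d$ elements }\zeta_1^{\pm1},\dots,\zeta_d^{\pm1}\text{ are distinct.} \tag{5}$$

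We have $\mathcal A:=R_{\mathfrak p}\otimes\Omega\cong M_n(\Omega)^d$. In the $j$-th factor, $Z=\zeta_j$, the $e_i$ are the diagonal matrix units, and $e_iz^r$ is a nonzero multiple of the matrix unit in position $(i,i+r)$.

The space $\mathcal C=C_m\otimes\Omega$ is spanned by the $e_i$ and the elements $e_iz^t+z^{-t}e_i$ with $1\le t\le D$. The torus $G=(k\otimes\Omega)^\times$ acts on $\mathcal C$ by $u\mapsto xux$. Its weight spaces are
$$\mathcal C_i=\{e_iF(Z+Z^{-1}):\deg F\le\lfloor D/n\rfloor\}$$
and, for $0<r<n$,
$$\mathcal C_{i,r}=\mathcal C_{i+r,n-r}=\{e_iz^rF(Z)+z^{-r}e_iF(Z^{-1}):F\in P_r\}.$$
Here $P_r$ is the space of Laurent polynomials spanned by the $Z^t$ with $|r+nt|\le D$. Its dimension $\ell_r$ is the number of integers in $[-D,D]$ congruent to $r$ modulo $n$.

In the $j$-th factor, an element of $\mathcal C_{i,r}$ is supported on the positions $(i,i+r)$ and $(i+r,i)$. Up to fixed nonzero scalars, its entries there are $F(\zeta_j)$ and $F(\zeta_j^{-1})$. The space $P_r$ is spanned by consecutive powers of $Z$. So by (5), $\mathcal C_{i,r}$ is a generalized Reed–Solomon code of length $2d$ and dimension $\ell_r$.

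### 5.2. Proof of Theorem B(2)

The first lemma is standard (cf. [LTZ]). We include a proof because our codes are not $E$-linear.

**Lemma 3.** Let $C$ be an MRD code of distance $n-m+1\ge2$.

1. For each $E$-linear surjection $\pi:E^n\to E^m$, the map $u\mapsto\pi u$ is a bijection $C\to M_{m\times n}(E)$.
2. If $1\in C$, then $I_l$ and $I_r$ are fields contained in $C$.

*Proof.* If $\pi u=0$, then $u$ has rank at most $n-m$, so $u=0$. Counting gives (1).

Clearly $I_l\subseteq C$. Suppose $y\in I_l$ has rank $r$ with $0<r<n$. Write $y=y_1y_2$, with $y_2:E^n\to E^r$ surjective and $y_1$ injective, and put $t=\min(r,m)$. By (1), there is $u\in C$ such that the first $t-1$ rows of $y_2u$ vanish and row $t$ does not. Then $yu\in C$ is nonzero and has rank at most $r-t+1\le n-m$, a contradiction. So $I_l$ is a finite ring without zero divisors, hence a field. Transposing gives the claim for $I_r$. ∎

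**Lemma 4.** If $md\ge2$, both idealizers of $C_m$ equal $\mathbb F_q$.

*Proof.* The algebra $I_l\otimes\Omega$ is the left idealizer of $\mathcal C$ in $\mathcal A$. By Lemma 3 it has no nonzero nilpotent elements. Since $x\mathcal Cx=\mathcal C$ for $x\in G$, it is stable under conjugation by $G$, and so is a sum of weight spaces for that action. A weight vector of nontrivial weight lies in some $e_i\mathcal Ae_{i'}$ with $i\ne i'$, and is therefore nilpotent. Hence every $y\in I_l\otimes\Omega$ is diagonal:
$$y=\sum_i y_ie_i,\qquad y_i\in\Omega^d.$$

Left multiplication by $y$ preserves the Reed–Solomon code $\mathcal C_{i,1}$. It multiplies the $2d$ coordinates by the entries of $(y_i,y_{i+1})$. We have $\ell_1\ge1$ because $D\ge1$. We also have $\ell_1\le2d-1$. Indeed, $[-nd,nd-1]$ contains exactly $2d$ integers congruent to $1$ modulo $n$, and one of them, $1-nd$, lies outside $[-D,D]$.

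Every set of $2d-\ell_1+1\ge2$ coordinates is the support of a codeword that is unique up to scalars. So the multiplier $(y_i,y_{i+1})$ is constant on every such set, and hence constant. This holds for all $i$, so $y$ is a scalar and $I_l=\mathbb F_q$. The same argument with right multiplication gives $I_r=\mathbb F_q$. ∎

**Lemma 5.** If $md\ge2$, then $\mathrm{Cent}(C_m)=E$.

*Proof.* The algebra generated by $\mathcal C$ contains every $e_i$. It therefore contains $e_i(e_iz+z^{-1}e_i)=e_iz$ and $z^{-1}e_i$, so it is all of $\mathcal A$. Thus $C_m$ generates $M_n(E)$, whose centralizer in $\mathrm{End}_{\mathbb F_p}(E^n)$ is $E$. ∎

Lemmas 4 and 5 prove Theorem B(2).

## 6. Inequivalence

For a code $C\subseteq M_n(E)$, put $\widehat C=C\otimes_{\mathbb F_p}\Omega\subseteq M_n(\Omega)^{fd}$. Call an element of $\widehat C$ *thin* if each of its $fd$ components has rank at most one. Call a subspace thin if all its elements are thin. We use three invariants:

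* $\mathrm{th}(C)$, the largest dimension of a thin subspace of $\widehat C$;
* $\mathrm{wt}(C)$, the least number of nonzero components of a nonzero thin element (or $\infty$ if there is none);
* $\mathrm{sp}(C)$, the dimension of the $E$-span of $C$.

All three are preserved by equivalence and by transposition.

**Lemma 6.** If $2m\le n$, then $\mathrm{th}(C_m)\le f\lceil md/n\rceil$ and $\mathrm{wt}(C_m)>d/2$.

*Proof.* The space $\widehat{C_m}$ is a product of $f$ spaces of the form $\mathcal C$, one for each embedding $\mathbb F_q\to\Omega$. Projections of thin subspaces are thin, so it suffices to work in $\mathcal C$. Put $\delta=\lfloor D/n\rfloor$. Since $2D+1<nd$, we have $2\delta<d$, and $\ell_r\le d$ for all $r$.

The thin subspaces of a given dimension form a closed $G$-stable subset of a Grassmannian. If this subset is nonempty, the Borel fixed point theorem gives a $G$-stable member $V$. Such a $V$ is spanned by weight vectors.

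A thin element of $\mathcal C_{i,r}$ satisfies $F(\zeta_j)F(\zeta_j^{-1})=0$ for all $j$. Then $F$ has at least $d\ge\ell_r$ nonzero roots, so $F=0$.

Next suppose $V$ contains nonzero elements of $\mathcal C_i$ and $\mathcal C_{i'}$ with $i\ne i'$, given by polynomials $F$ and $\tilde F$. Their sum is thin, so $F\tilde F$ vanishes at the $d$ distinct points $\zeta_j+\zeta_j^{-1}$. This is impossible, as $\deg(F\tilde F)\le2\delta<d$. Hence $V\subseteq\mathcal C_i$ for a single $i$, and $\dim V\le\delta+1=\lceil md/n\rceil$.

Finally, the thin lines with at most $t$ nonzero components also form a closed $G$-stable set. If it is nonempty, it contains a line in some $\mathcal C_i$, by the same argument. A nonzero element of $\mathcal C_i$ vanishes in at most $\delta$ components, so $t\ge d-\delta>d/2$. ∎

**Lemma 7.** If $n\ge3$ and $md\ge3$, then $\mathrm{sp}(C_m)\ge3n$.

*Proof.* The number $\mathrm{sp}(C_m)$ is the dimension of the projection of $\mathcal C$ to one factor $M_n(\Omega)$. By §5.1, this is
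$$n+\frac n2\sum_{r=1}^{n-1}\min(\ell_r,2).$$
The integers $\pm1,\pm2$ lie in $[-D,D]$ and are nonzero modulo $n$. At most two of them lie in any one residue class. So the sum is at least $4$. ∎

**Lemma 8.** Let $C$ satisfy (1). If $md_0=1$, then $\mathrm{sp}(C)\le2n$. If $md_0\ge2$, then
$$\mathrm{wt}(C)\le d_0,\qquad\mathrm{th}(C)\ge fmd\Big(1-\frac1{md_0}\Big).$$

*Proof.* The $E$-span of $K$ has dimension $n$, which gives the first claim.

Let $e=[E_0:\mathbb F_p]=fd/d_0$. A primitive idempotent of $K\otimes_{\mathbb F_p}\Omega$ has rank one in the $d_0$ components above one embedding of $E_0$, and vanishes in the other components. Its product with $X$ lies in $\widehat C$, so $\mathrm{wt}(C)\le d_0$.

Choose one such idempotent $\epsilon$ for each of the $e$ embeddings of $E_0$. The elements $\epsilon X^i$ with $1\le i<md_0$ are linearly independent. In each component, their images lie in one fixed line. So they span a thin subspace of dimension $e(md_0-1)$. ∎

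*Proof of Theorem B(3).* Suppose $C_m$ or its transpose is equivalent to a code satisfying (1). Lemmas 7 and 8 give $md_0\ge2$. Lemmas 6 and 8 then give
$$d<2d_0,\qquad md\Big(1-\frac1{md_0}\Big)\le\Big\lceil\frac{md}3\Big\rceil .$$
If $md_0\ge3$, the second inequality gives $2md\le md+2$, contrary to $md\ge3$. If $md_0=2$, the first gives $md=3$, and the second then reads $3/2\le1$. ∎

*Proof of Corollary C.* Theorem B gives the first assertion, and also the second when $2m\le n$. For $2m>n$, take $C_{n-m}^\perp$, the dual with respect to the form $\mathrm{Tr}_{E/\mathbb F_p}(\mathrm{tr}(uv))$. By Lemma 3(1), it contains no nonzero matrix of rank at most $n-m$. So it is MRD of distance $n-m+1$. Equivalent codes have equivalent duals, so it suffices to show that duality preserves boundary type.

In a presentation as in (1), put
$$\varepsilon\Big(\sum_{0\le i<nd_0}a_iX^i\Big)=\mathrm{Tr}_{K/\mathbb F_p}(a_0).$$
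Checking on monomials gives $\varepsilon(uv)=\varepsilon(vu)$. Hence $\varepsilon(u)=\mathrm{Tr}_{E/\mathbb F_p}(c\,\mathrm{tr}\,u)$ for some $c\in E^\times$, and up to equivalence we may compute duals with $\varepsilon$. Now $KX^i$ and $KX^j$ are orthogonal whenever $0<i+j<nd_0$. Comparing dimensions, the dual of a code satisfying (1) satisfies (1) with $n-m$ in place of $m$. ∎

**Remark 9.** Let $n\ge4$ be even and let $md\ge3$ be odd. Sheekey's codes are obtained from (1) by a condition $u_{md_0}=\eta\rho(u_0)$ with $\rho\in\mathrm{Aut}(K)$. Their idealizers contain the fixed fields of $\rho$ and of $\rho\sigma^{-md_0}$, where $\sigma$ is now the generator of $\mathrm{Gal}(K/E_0)$ induced by $X$.

If the center is $\mathbb F_q\subseteq E_0$, then $\mathbb F_{q^2}\subseteq K$, and $\sigma^{md_0}$ acts nontrivially on $\mathbb F_{q^2}$. So one of the two idealizers contains $\mathbb F_{q^2}$. The idealizers of the codes in [TZ] and [LSS] contain the subfield of index two in $K$. Thus none of these codes has parameters $(nmd;1,1,d;1)$.

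## References

* [DG] P. Delsarte, J.-M. Goethals, *Alternating bilinear forms over GF(q)*, J. Combin. Theory Ser. A 19 (1975).
* [Knu] D. E. Knuth, *Finite semifields and projective planes*, J. Algebra 2 (1965).
* [KSZ] L. Kölsch, P. Santonastaso, Y. Zhou, *Iterative constructions of semifields 2-dimensional over a nucleus*, arXiv:2611.25182.
* [LMSV] G. Longobardi, G. Marino, P. Santonastaso, A. Vinçotte, *Hughes–Kleinfeld-type MRD codes in any characteristic*, arXiv:2612.15826.
* [LSS] F. J. Lobillo, P. Santonastaso, J. Sheekey, *Quotients of skew polynomial rings: new constructions of division algebras and MRD codes*, arXiv:2502.13531.
* [LTZ] G. Lunardon, R. Trombetti, Y. Zhou, *On kernels and nuclei of rank metric codes*, J. Algebraic Combin. 46 (2017).
* [MaP] G. Marino, O. Polverino, *On the nuclei of a finite semifield*, arXiv:1111.3217.
* [MP1] G. Micheli, M. Papikian, *Semifields and rank-metric codes from Drinfeld modules*, arXiv:2601.03653.
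* [MP2] G. Micheli, M. Papikian, *New semifields from Drinfeld modules*, arXiv:2612.03134.
* [NZ] G. P. Nagy, Y. Zhou, *Semifields in prime dimensions and counterexamples to Kaplansky's conjecture*, arXiv:2609.32651.
* [Sch] K.-U. Schmidt, *Symmetric bilinear forms over finite fields with applications to coding theory*, J. Algebraic Combin. 42 (2015).
* [She] J. Sheekey, *New semifields and new MRD codes from skew polynomial rings*, J. London Math. Soc. 101 (2020).
* [TZ] R. Trombetti, Y. Zhou, *A new family of MRD codes in $\mathbb F_q^{2n\times2n}$ with right and middle nuclei $\mathbb F_{q^n}$*, IEEE Trans. Inform. Theory 65 (2019).
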